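\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chm}{\check{\mathrm{H}}}
\newcommand{\Hm}{\mathrm{H}}

\begin{document}

\title[The Cohomology of the Ordinals in L]{The Cohomology of the Ordinals in L: \\ Summation along Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 MSC}: 03E05, 03E10, 03E45, 55N05.\newline
{\it Key words and phrases.} \v{C}ech cohomology, walks on ordinals, Godement resolution, square, diamond, V=L.}

\begin{abstract}
Bergfalk and Lambie-Hanson proved that, in $\mathrm{L}$, a regular cardinal $\lambda\geq\aleph_n$ which is not weakly compact has nonzero $n^{\mathrm{th}}$ \v{C}ech cohomology with respect to every nonzero constant sheaf. We give a short proof of this theorem directly from Jensen's square and diamond principles. In place of the recursive construction of coherent families we use one formula, which sums cocycles of the preceding degree along a classical minimal walk.
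\end{abstract}
\maketitle

\section{Introduction}

Todorcevic's minimal walks \cite{pairs} turn a square sequence into an explicit nontrivial coherent sequence. Bergfalk and Lambie-Hanson \cite{BLH} interpreted such sequences as first \v{C}ech cohomology classes of an ordinal, and showed that in G\"{o}del's constructible universe there are nonzero classes of all higher degrees as well. Their theorem is the following, in which $\mathcal{A}_d$ is the sheaf of locally constant $A$-valued functions.

\begin{theorem}[{\cite[Corollary 3.27]{BLH}}]\label{main}
Assume $\mathrm{V}=\mathrm{L}$. Then $\chm^n(\lambda,\mathcal{A}_d)\neq 0$ for every integer $n\geq 1$, every nonzero abelian group $A$, and every regular cardinal $\lambda\geq\aleph_n$ which is not weakly compact.
\end{theorem}

The original proof first translates cohomology classes into $n$-coherent families of functions. It takes the case $n=1$ from Todorcevic's analysis of the function $\rho_2$. It then raises the degree by a transfinite recursion with five cases, in which coherence is maintained by means of Goblot's vanishing theorem \cite{goblot} and an auxiliary hypothesis tied to a square sequence. Subsequent stepping-up arguments for related derived limits \cite{VV}, \cite[\S 5]{CLH}, \cite{casarosa} weaken the guessing principle involved, but still build their coherent families stage by stage. Explicit higher cocycles do arise from the higher-dimensional walks of \cite{higherwalks} and \cite{LHM}; those shown to be nontrivial in \cite{higherwalks} take values in large direct sums.

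We show that ordinary walks suffice in every degree. Given $n$-cocycles $f^\delta$ on the ordinals $\delta$ in a set $E$ which a square sequence avoids, put
\[
F(\gamma,\beta,\vec{\xi}\,)=\sum_\delta f^\delta(\beta,\vec{\xi}\,),
\]
where $\delta>\beta$ ranges over the members of $E$ visited by the walk from $\gamma$ to $\beta$. This is an $(n+1)$-cocycle for \emph{every} such $E$. There is therefore no coherence to maintain, and diamond has only to decide which ordinals belong to $E$. The case $n=1$ of Theorem \ref{main} is an instance of the same argument. We use neither Goblot's theorem, nor the nontriviality of $\rho_2$, nor the translation into coherent families.

The paper is arranged as follows:
\begin{itemize}
\item In Section \ref{notation} we fix notation and state the theorem of Jensen on which both proofs rest.
\item In Section \ref{walks} we prove the one property of walks that we need.
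\item In Sections \ref{cochains} and \ref{cech} we describe our cocycles and check that they compute \v{C}ech cohomology.
\item In Section \ref{stepping} we verify the formula above and choose $E$.
\item In Section \ref{inL} we deduce Theorem \ref{main}.
\end{itemize}
The material of Section \ref{two} is essentially classical, and is proved in full so that no part of the argument is left to a citation. The property of walks is Todorcevic's \cite{pairs}, \cite{walksbook}, and the complex of cochains is Godement's simplicial flasque resolution \cite[Chapter II]{godement}. The strategy of stepping up with square and diamond, and of defeating a guessed trivialization by adding a nontrivial cocycle of lower degree, is that of \cite{BLH}. What we add is the summation formula, together with the observation that Godement's complex makes it easy to verify.

\subsection{Notation and background}\label{notation}

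Ordinals carry the order topology, in which the compact open sets form a base. \emph{Near $\gamma$} means \emph{on some open neighborhood of $\gamma$}. A \emph{tail} of a limit ordinal $\delta$ is an interval $(\eta,\delta)$ with $\eta<\delta$. We put $S^\lambda_\kappa=\{\delta<\lambda\mid\mathrm{cf}(\delta)=\kappa\}$.

For a presheaf $\mathcal{P}$ on a space $X$ and a linearly ordered open cover $\mathcal{V}=\{V_i\mid i\in I\}$, the \emph{\v{C}ech complex} has $j^{\mathrm{th}}$ term $\prod_{i_0<\dots<i_j}\mathcal{P}(V_{i_0}\cap\dots\cap V_{i_j})$ and the usual alternating differential. Its cohomology groups are $\Hm^j(\mathcal{V},\mathcal{P})$, and their direct limit under refinement is $\chm^j(X,\mathcal{P})$. The groups $\chm^j(X,\mathcal{A}_d)$ are contravariant in $X$ and covariant in $A$, and the two kinds of induced maps commute.

Let $\lambda$ be regular and uncountable, and let $S\subseteq\lambda$ be a stationary set of limit ordinals.
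\begin{itemize}
\item $\square(\lambda,S)$ says that there is a sequence $\langle C_\gamma\mid\gamma<\lambda\rangle$, with $C_\gamma$ club in $\gamma$ for limit $\gamma$ and $C_{\gamma+1}=\{\gamma\}$, having the following property: if $\beta<\gamma$ is a limit ordinal and $C_\gamma\cap\beta$ is unbounded in $\beta$, then $C_\beta=C_\gamma\cap\beta$ and $\beta\notin S$.
\item $\diamondsuit(S)$ says that there are sets $X_\delta\subseteq\delta$ $(\delta\in S)$ such that $\{\delta\in S\mid X\cap\delta=X_\delta\}$ is stationary for each $X\subseteq\lambda$.
\end{itemize}
If $B$ is a nonempty set of size at most $\lambda$ and $m\geq 1$, then $\diamondsuit(S)$ yields functions $h^\delta:\lambda^m\to B$ $(\delta\in S)$ such that
\begin{equation}\label{guess}
\text{every $g:\lambda^m\to B$ agrees with $h^\delta$ on $\delta^m$ for some $\delta\in S$.}
\end{equation}
This is the usual coding: regard $B$ as a subset of $\lambda$, code the graph of $g$ by a fixed bijection $p:\lambda^{m+1}\to\lambda$, and note that club many $\delta$ are closed under $g$ and satisfy $p[\delta^{m+1}]=\delta$.

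As in \cite{BLH}, the hypothesis $\mathrm{V}=\mathrm{L}$ enters only through the following.

\begin{theorem}[Jensen \cite{jensen}; see also \cite{BL}]\label{jensenthm}
Assume $\mathrm{V}=\mathrm{L}$. If $\kappa<\lambda$ are infinite regular cardinals and $\lambda$ is not weakly compact, then $\square(\lambda,S)$ and $\diamondsuit(S)$ hold for some stationary $S\subseteq S^\lambda_\kappa$.
\end{theorem}

\section{Walks and Cochains}\label{two}

\subsection{Walks along a square sequence}\label{walks}

Fix a $\square(\lambda,S)$-sequence. We record the members of $S$ which the walk from $\gamma$ visits before it reaches $\beta$.

\begin{definition}
For $\beta,\gamma<\lambda$, let $T(\beta,\gamma)=\varnothing$ if $\beta\geq\gamma$, and otherwise let
\[
T(\beta,\gamma)=(\{\gamma\}\cap S)\cup T(\beta,\min(C_\gamma\setminus\beta)).
\]
\end{definition}

Thus $T(\beta,\gamma)$ is a finite subset of $S\cap(\beta,\gamma]$, and it contains $\gamma$ if $\beta<\gamma\in S$.

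\begin{lemma}\label{concat}
If $\beta\leq\gamma<\lambda$, then $T(\alpha,\gamma)$ is the disjoint union of $T(\alpha,\beta)$ and $T(\beta,\gamma)$ for all $\alpha$ near $\beta$.
\end{lemma}

\begin{proof}
Disjointness is clear, as is the equality when $\alpha=\beta$ or $\beta=\gamma$. So let $\beta<\gamma$ be a limit ordinal. We prove the equality for all sufficiently large $\alpha<\beta$ by induction on $\gamma$. Put $\gamma'=\min(C_\gamma\setminus\beta)$.

If $C_\gamma\cap\beta$ is bounded in $\beta$, then $\min(C_\gamma\setminus\alpha)=\gamma'$ for all large $\alpha<\beta$. The equality for $\gamma$ then results from that for $\gamma'$ by adjoining $\{\gamma\}\cap S$ to both sides.

Otherwise $\gamma'=\beta\notin S$ and $C_\beta=C_\gamma\cap\beta$. Hence $T(\beta,\gamma)=\{\gamma\}\cap S$, and $T(\alpha,\beta)=T(\alpha,\min(C_\gamma\setminus\alpha))$ for all $\alpha<\beta$. The union of these two sets is $T(\alpha,\gamma)$ by definition.
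\end{proof}

\subsection{Cochains and cocycles}\label{cochains}

Fix an ordinal $\lambda$ and an abelian group $A$. For $k\geq -1$, a \emph{$k$-cochain} is an arbitrary function $f:\lambda^{k+1}\to A$; a $(-1)$-cochain is thus an element of $A$. Define
\[
df(\alpha_0,\dots,\alpha_{k+1})=\sum_{i=0}^{k+1}(-1)^if(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_{k+1}),
\]
so that $dd=0$. For $k\geq 0$, let $f_\gamma$ be the $(k-1)$-cochain $f(\gamma,\,\cdot\,)$. We abbreviate $(f_\gamma)_\beta$ to $f_{\gamma\beta}$. Separating the first term of the sum from the others gives the identity
\begin{equation}\label{cone}
(df)_\gamma=f-d(f_\gamma).
\end{equation}

\begin{definition}
Let $U\subseteq\lambda$ be open. A $0$-cochain is \emph{null on $U$} if it vanishes on $U$. For $k\geq 1$, a $k$-cochain $f$ is \emph{null on $U$} if $f_\gamma$ is null near $\gamma$ for every $\gamma\in U$.

We write \emph{$f\equiv g$ on $U$} if $f-g$ is null on $U$. We call $f$ a \emph{cocycle on $U$} if $df\equiv 0$ on $U$, and \emph{exact on $U$} if $f\equiv dg$ on $U$ for some cochain $g$.
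\end{definition}

For example, a $0$-cochain is a cocycle on $U$ just when it is locally constant there, and exact on $U$ just when it is constant there. Nullity passes to open subsets and to unions of open sets, and by induction on $k$ the $k$-cochains null on $U$ form a group.

\begin{lemma}\label{basic}
Let $f$ be a $k$-cochain, $k\geq 0$, and let $U\subseteq\lambda$ be open.
\begin{enumerate}
\item[(i)] If $f$ vanishes on $U^{k+1}$, then $f$ is null on $U$.
\item[(ii)] If $f$ is null on $U$, then so is $df$.
\item[(iii)] If $k\geq 1$ and $U$ is a disjoint union of open sets $U_i$ on each of which $f$ is exact, then $f$ is exact on $U$.
\item[(iv)] If $k\geq 1$, $U$ is compact, and $f$ is a cocycle on $U$, then $f$ is exact on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Induct on $k$, noting that $f_\gamma$ vanishes on $U^k$ for $\gamma\in U$.

(ii) Let $\gamma\in U$. If $k=0$ then $d(f_\gamma)=0$, and if $k>0$ then $d(f_\gamma)$ is null near $\gamma$ by induction. Since $f$ is also null near $\gamma$, so is $(df)_\gamma$, by (\ref{cone}).

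(iii) Suppose $f\equiv dg^i$ on $U_i$. Take a cochain $g$ with $g_\gamma=g^i_\gamma$ whenever $\gamma\in U_i$. By (i) and (ii), $dg\equiv dg^i\equiv f$ on each $U_i$, so $dg\equiv f$ on $U$.

(iv) By (\ref{cone}), $f\equiv d(f_\gamma)$ near $\gamma$ for each $\gamma\in U$. By compactness, $U$ splits into finitely many clopen sets on each of which $f$ is exact. Apply (iii).
\end{proof}

\subsection{Cocycles and \v{C}ech cohomology}\label{cech}

The next lemma expresses the known agreement of \v{C}ech and sheaf cohomology on ordinals (see \cite[Theorem 3.2]{higherwalks}). Its proof is the standard dimension shift.

\begin{lemma}\label{compare}
For $n\geq 1$ and $\delta\leq\lambda$, the group $\chm^n(\delta,\mathcal{A}_d)$ is isomorphic, naturally in $A$, to the group of $n$-cocycles on $\delta$ modulo those which are exact on $\delta$.
\end{lemma}

\begin{proof}
For $k\geq 0$, let $\mathcal{C}^k(U)$ be the group of $k$-cochains modulo those null on $U$, and let $\mathcal{Z}^k(U)$ be the kernel of $d:\mathcal{C}^k(U)\to\mathcal{C}^{k+1}(U)$. These are presheaves, and $\mathcal{Z}^0=\mathcal{A}_d$. Let $\mathcal{V}$ be a cover of $\delta$ by compact open subsets. Finite intersections of its members are compact, so by Lemma \ref{basic}(iv) the sequence
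\[
0\to\mathcal{Z}^k\to\mathcal{C}^k\xrightarrow{\,d\,}\mathcal{Z}^{k+1}\to 0
\]
induces a short exact sequence of \v{C}ech complexes for $\mathcal{V}$.

The map $f\mapsto(f_\gamma)_{\gamma\in U}$ identifies $\mathcal{C}^k(U)$ with $\prod_{\gamma\in U}M_\gamma$, where $M_\gamma$ is $A$ if $k=0$, and is otherwise the group of $(k-1)$-cochains modulo those null near $\gamma$. The \v{C}ech complex of $\mathcal{C}^k$ is therefore a product indexed by $\gamma<\delta$. Its $\gamma^{\mathrm{th}}$ factor is the $M_\gamma$-valued cochain complex of the full simplex on the nonempty set $\{V\in\mathcal{V}\mid\gamma\in V\}$. Hence $\Hm^j(\mathcal{V},\mathcal{C}^k)=0$ for $j>0$, and $\Hm^0(\mathcal{V},\mathcal{C}^k)=\mathcal{C}^k(\delta)$. Taking kernels of $d$, we also have $\Hm^0(\mathcal{V},\mathcal{Z}^k)=\mathcal{Z}^k(\delta)$. The long exact sequences now give
\[
\mathcal{Z}^n(\delta)/d\,\mathcal{C}^{n-1}(\delta)\cong\Hm^1(\mathcal{V},\mathcal{Z}^{n-1})\cong\dots\cong\Hm^n(\mathcal{V},\mathcal{Z}^0).
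\]
These connecting maps commute with refinements and with homomorphisms of coefficients. Since every open cover of $\delta$ is refined by such a $\mathcal{V}$, the lemma follows.
\end{proof}

\section{Nonvanishing Results}

\subsection{Stepping up}\label{stepping}

We begin with the summation formula.

\begin{lemma}\label{sum}
Let $T$ be derived from a $\square(\lambda,S)$-sequence, let $n\geq 0$, and for each $\delta\in S$ let $f^\delta:\lambda^{n+1}\to A$ be a cocycle on $\delta$. Then for every $E\subseteq S$ the $(n+1)$-cochain
\[
F^E(\gamma,\beta,\vec{\xi}\,)=\sum_{\delta\in T(\beta,\gamma)\cap E}f^\delta(\beta,\vec{\xi}\,)\qquad(\gamma,\beta<\lambda,\ \vec{\xi}\in\lambda^n)
\]
is a cocycle on $\lambda$.
\end{lemma}

\begin{proof}
Write $F$ for $F^E$. Since $[0,\gamma]$ is an open neighborhood of $\gamma$, it suffices to show that $(dF)_{\gamma\beta}$ is null near $\beta$ whenever $\beta\leq\gamma<\lambda$. Put $s=\sum_{\delta\in T(\beta,\gamma)\cap E}f^\delta$. Then $F_{\gamma\beta}=s_\beta$ by definition, and $F_\gamma-F_\beta\equiv s$ near $\beta$ by Lemmas \ref{concat} and \ref{basic}(i). By (\ref{cone}), then, near $\beta$ we have
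\[
(dF)_{\gamma\beta}=F_\beta-F_\gamma+d(F_{\gamma\beta})\equiv -s+d(s_\beta)=-(ds)_\beta.
\]
Every $\delta\in T(\beta,\gamma)$ exceeds $\beta$, so $s$ is a cocycle on $[0,\beta]$. Hence $(ds)_\beta$ is null near $\beta$.
\end{proof}

Diamond guesses only functions into sets of size at most $\lambda$, whereas $A$ is arbitrary in Theorem \ref{main}. We therefore detect our classes by a homomorphism $\pi:A\to B$ into a small abelian group. Write
\[
\pi^n_\delta:\chm^n(\delta,\mathcal{A}_d)\to\chm^n(\delta,\mathcal{B}_d)
\]
for the induced map. Under Lemma \ref{compare} it sends the class of $f$ to that of the composite $\pi f$.

\begin{theorem}\label{step}
Let $\kappa<\lambda$ be infinite regular cardinals, and let $\pi:A\to B$ be a nonzero homomorphism of abelian groups with $|B|\leq\lambda$. Assume that
\begin{enumerate}
\item[(a)] either $n=0$ and $\kappa=\omega$, or $n\geq 1$ and $\pi^n_\kappa\neq 0$;
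\item[(b)] $\square(\lambda,S)$ and $\diamondsuit(S)$ hold for some stationary $S\subseteq S^\lambda_\kappa$.
\end{enumerate}
Then $\pi^{n+1}_\lambda\neq 0$.
\end{theorem}

\begin{proof}
For $\delta\in S$, let $N_\delta$ be the group of $B$-valued $n$-cochains which are exact on some tail of $\delta$.

\begin{claim}
For each $\delta\in S$ there is an $A$-valued $n$-cocycle $f^\delta$ on $\delta$ with $\pi f^\delta\notin N_\delta$.
\end{claim}

\begin{proof}
Let $e:\kappa\to\delta$ be the increasing enumeration of a club $D\subseteq\delta$ of order-type $\kappa$, and define $r:\delta\to\kappa$ by $r(\xi)=\mathrm{otp}(D\cap\xi)$. Both maps are continuous, and $r\circ e$ is the identity.

If $n=0$, fix $a\in A$ with $\pi(a)\neq 0$. Let $f^\delta(\xi)$ be $a$ if $\xi<\delta$ and $r(\xi)$ is odd, and $0$ otherwise. Then $f^\delta$ is locally constant on $\delta$, and $\pi f^\delta$ is constant on no tail of $\delta$.

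If $n\geq 1$, then $\pi^n_\kappa=e^*\circ\pi^n_\delta\circ r^*$, so $\pi^n_\delta\neq 0$. Lemma \ref{compare} provides a cocycle $f^\delta$ on $\delta$ such that $\pi f^\delta$ is not exact on $\delta$. For each $\eta<\delta$, the cocycle $\pi f^\delta$ is exact on $[0,\eta]$ by Lemma \ref{basic}(iv), so it is not exact on $(\eta,\delta)$, by Lemma \ref{basic}(iii).
\end{proof}

Form the cocycles $F^E$ of Lemma \ref{sum} from these $f^\delta$, and fix $h^\delta:\lambda^{n+1}\to B$ $(\delta\in S)$ as in (\ref{guess}). Define $E\subseteq S$ recursively by
\[
\delta\in E\quad\Longleftrightarrow\quad\pi F^{E\cap\delta}_\delta-h^\delta\in N_\delta.
\]
If $\beta<\delta\in S$, then $\delta$ is the largest element of $T(\beta,\delta)$. So, on $\delta^{n+1}$, the cochain $F^E_\delta$ equals $F^{E\cap\delta}_\delta+f^\delta$ if $\delta\in E$, and $F^{E\cap\delta}_\delta$ if $\delta\notin E$. Since $\pi f^\delta\notin N_\delta$, in both cases we obtain
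\begin{equation}\label{diagonal}
\pi F^E_\delta-h^\delta\notin N_\delta\qquad(\delta\in S).
\end{equation}

Suppose that $\pi F^E\equiv dg$ on $\lambda$ for some $g:\lambda^{n+1}\to B$. Choose $\delta\in S$ such that $g$ agrees with $h^\delta$ on $\delta^{n+1}$. By (\ref{cone}),
\[
\pi F^E_\delta\equiv(dg)_\delta=g-d(g_\delta)\quad\text{near }\delta.
\]
Hence $\pi F^E_\delta-h^\delta\equiv -d(g_\delta)$ on a tail of $\delta$, contrary to (\ref{diagonal}). Thus $\pi F^E$ is not exact on $\lambda$, and $\pi^{n+1}_\lambda\neq 0$ by Lemma \ref{compare}.
\end{proof}

\subsection{Nonvanishing in L}\label{inL}

It remains to iterate Theorem \ref{step}.

\begin{proof}[Proof of Theorem \ref{main}]
A nonzero cyclic subgroup of $A$ has a nonzero homomorphism to $\mathbb{Q}/\mathbb{Z}$. As $\mathbb{Q}/\mathbb{Z}$ is divisible, this extends to a homomorphism $\pi:A\to\mathbb{Q}/\mathbb{Z}$. We show by induction on $n\geq 1$ that $\pi^n_\lambda\neq 0$ for every regular $\lambda\geq\aleph_n$ which is not weakly compact.

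Let $\kappa=\aleph_{n-1}$. If $n=1$, then $\kappa=\omega$. If $n>1$, then $\kappa$ is a successor cardinal, and $\pi^{n-1}_\kappa\neq 0$ by the induction hypothesis. So hypothesis (a) of Theorem \ref{step} holds for $n-1$, while hypothesis (b) holds by Theorem \ref{jensenthm}. Therefore $\pi^n_\lambda$ is nonzero, and so is its domain $\chm^n(\lambda,\mathcal{A}_d)$.
\end{proof}

\begin{remark}\label{families}
Although we have not needed them, the coherent families of \cite{BLH} are quickly recovered. For a limit ordinal $\delta$ and $n\geq 1$, the proof of Lemma \ref{compare} shows that the cover $\{[0,\alpha]\mid\alpha<\delta\}$ computes $\chm^n(\delta,\mathcal{A}_d)$. Recording the initial value $\varphi(0)$ and the jumps $\varphi(\xi+1)-\varphi(\xi)$ of a function $\varphi$ identifies $\mathcal{A}_d([0,\alpha])$ with $A\oplus\bigoplus_\alpha A$, compatibly with restriction. The summand $A$ contributes nothing in positive degrees, so $\chm^n(\delta,\mathcal{A}_d)\cong\Hm^n(K)$, where $K^j=\prod_{\alpha_0<\dots<\alpha_j<\delta}\bigoplus_{\alpha_0}A$. Replacing the direct sums by products gives a complex $P$ with no cohomology in positive degrees, by the simplex argument of Lemma \ref{compare}. Hence $\Hm^n(K)$ is the cokernel of $\Hm^{n-1}(P)\to\Hm^{n-1}(P/K)$, which is the group of $n$-coherent families modulo the $n$-trivial ones.
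\end{remark}

\section{Conclusion and a question}

The argument keeps Jensen's two principles apart: square makes every $F^E$ a cocycle, and diamond selects one which is not exact.

By Remark \ref{families}, Theorem \ref{step} with $\pi$ the identity also gives the auxiliary stepping-up theorem \cite[Theorem 3.26]{BLH} for all $A$ of size at most $\lambda$. That theorem is stated without a bound on $|A|$, but its proof begins by replacing $A$ with a subgroup of size at most $\kappa$. We do not see why a higher-dimensional family which is nontrivial over a subgroup must remain so over $A$, and we do not claim that auxiliary statement for larger groups. In Theorem \ref{main} the homomorphism $\pi$ removes the difficulty, and no bound on $|A|$ is needed. One may still ask whether the hypothesis of Theorem \ref{step} can be relaxed.

\begin{question}
Does Theorem \ref{step} remain true without the assumption that $|B|\leq\lambda$?
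\end{question}

\end{document}
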